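\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{untheorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of Kim's characterization of\\ toroidally alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim proved that a knot with two spanning surfaces satisfying a genus one version of Howie's equation has a non-trivial alternating diagram on a torus, and used this to characterize toroidally alternating knots. We give short proofs of both theorems. The idea is to discard the non-disc regions of one of the two surfaces, which leaves an embedded surface of non-negative Euler characteristic.
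\end{abstract}

\section{Introduction}

Fox asked for a description of alternating knots that makes no reference to diagrams. Greene \cite{Greene} and Howie \cite{Howie} each found one in terms of two spanning surfaces. Writing $i$ for the minimal intersection number on the boundary of the knot exterior, Howie's reads as follows.

\begin{untheorem}[\cite{Howie}]
For a non-trivial knot, being alternating is equivalent to having connected spanning surfaces $\Sigma$ and $\Sigma'$ with
\begin{equation}\label{sphere}
\chi(\Sigma)+\chi(\Sigma')+\tfrac12\, i(\partial\Sigma,\partial\Sigma')=2.
\end{equation}
\end{untheorem}

A diagram on a surface is \emph{cellular} if all its regions are discs. Following Adams \cite{Adams}, a knot is \emph{toroidally alternating} if it has a cellular alternating diagram on an unknotted torus. Kim \cite{Kim} studied equation (\ref{sphere}) with $0$ in place of $2$. He showed that it yields an alternating diagram on a torus which meets the boundary of every compressing disc at least twice, and that the torus can be taken unknotted if one of the surfaces is free. Adding a condition on bigons, he then characterized toroidally alternating knots. These results are Theorems \ref{main} and \ref{toroidal} below, numbered as in the arXiv version of \cite{Kim}. We do not treat his third theorem, which concerns almost-alternating knots.

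There are related characterizations of weakly generalized alternating knots by Howie \cite{HowieThesis}, of almost-alternating knots by Ito \cite{Ito}, and of alternating links in thickened surfaces by Boden and Karimi \cite{BK}. The amount by which (\ref{sphere}) fails is studied as a knot invariant in \cite{Ito,KPRS}.

Like the proofs in \cite{Howie,Ito,Kim}, ours begins by assembling $\Sigma$ and $\Sigma'$ into an immersed closed surface that carries an alternating diagram. Kim treats the immersed torus and the immersed Klein bottle separately. He classifies the double curves in each, with three subcases for the Klein bottle, and gives a separate unknottedness argument for each. We instead delete the non-disc regions of $\Sigma'$ at the outset. After the usual innermost disc surgery, this removes all double curves at once, and it cannot lower the Euler characteristic. What is left is $\Sigma$ with discs attached, so freeness passes to it directly (Lemma \ref{key}). A second simplification is a move that inserts two cancelling crossings (Lemma \ref{move}). It replaces the results on Turaev genus one from \cite{KimTuraev}, on which both of Kim's proofs rely.

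The other ingredients have earlier sources. The immersed surface and the surgery are Howie's. That a genuine compression forces the knot to be alternating is used by both Ito and Kim. From Kim we take the thickened M\"obius band, the connected sum in Lemma \ref{sum}, the idea of testing freeness by cutting along disc regions, and the way bigons are used. In particular, the ``only if'' half of Theorem \ref{toroidal} is his argument, included for completeness.

\section{Main results}

We count the unknot as alternating. We use the following classical facts (see \cite{Rolfsen}): closed surfaces in $S^3$ are orientable; knot exteriors are irreducible; every torus in $S^3$ bounds a solid torus; and a knot is trivial if its group is free or its exterior has compressible boundary.

For a knot diagram $D$ on a surface in $S^3$, we write $G$ for the underlying connected $4$-valent graph, which is a circle if there are no crossings. The \emph{regions} are the pieces obtained by cutting the surface along $G$. In a checkerboard colored diagram a crossing has one of two \emph{types}, according to whether turning the overstrand counterclockwise sweeps out the black or the white corners. The type is the same from either side of the surface. The diagram is alternating exactly when all crossings have the same type. (On a non-orientable surface, over and under are compared along each edge separately.)

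\begin{lemma}\label{move}
Let $K$ have a checkerboard colored alternating diagram on a torus $T\subset S^3$, whose regions are discs except for one annulus $R$. Suppose the boundary of some compressing disc crosses $G$ exactly twice and meets $R$ in an arc joining its two boundary circles. Then $K$ has a cellular, checkerboard colored alternating diagram on $T$.
\end{lemma}

\begin{proof}
Thicken the disc to a vertical solid cylinder. The diagram meets the wall of the cylinder in two vertical arcs, which divide the wall into a black strip and a white strip. Make these arcs cross once in the black strip and, higher up, once in the white strip, giving both crossings the same type as the old ones. The new diagram is checkerboard colored and alternating. It is cellular, because one new crossing cuts $R$ into a disc and the other cuts a disc in two.

Seen from outside the cylinder, one new crossing has black corners above and below it, and the other has white corners there. Having the same type, they are half-twists of opposite handedness. They therefore cancel in the solid cylinder, and the knot is still $K$.
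\end{proof}

The next statement goes back to \cite{Adams,AdamsEtAl}, as does the idea of adding a handle at a crossing.

\begin{proposition}\label{alt}
Every alternating knot has a cellular, checkerboard colored alternating diagram on an unknotted torus.
\end{proposition}

\begin{proof}
Take an alternating diagram on $S^2$ with at least one crossing. By the Jordan curve theorem, some two opposite corners of this crossing lie in different regions. Join these regions by a small unknotted tube arching beside the crossing, and apply Lemma \ref{move} to the disc under the arch.
\end{proof}

\begin{definition}
A \textbf{spanning surface} for $K$ is a compact connected surface $\bar\Sigma\subset S^3$ with boundary $K$, or its part $\Sigma$ in the exterior $E(K)$. It is \textbf{free} if the group $\pi_1(S^3-\bar\Sigma)$ is free.
\end{definition}

We always place two spanning surfaces $\Sigma,\Sigma'$ transversely, with boundaries meeting in the minimal number $2n$ of points. They then intersect in $n$ arcs and some loops. Color $\Sigma$ black and $\Sigma'$ white.

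\begin{lemma}[Howie {\cite[Sections 2 and 3]{Howie}}]\label{standard}
Near each intersection arc, $\bar\Sigma$ and $\bar\Sigma'$ are the two half-twisted bands at a crossing of a checkerboard colored diagram. All these crossings have the same type.
\end{lemma}

\begin{proof}
Orient $\partial\Sigma$ and $\partial\Sigma'$ parallel to $K$. By minimality, all their intersections have the same sign. Looking along an intersection arc, we see $\Sigma$ and $\Sigma'$ as two coordinate axes. At each end $K$ runs along one of the two diagonals, and the sign determines which. We see $\partial E(K)$ from opposite sides at the two ends, so equal signs give different diagonals. This is a crossing, and its type corresponds to the common sign.
\end{proof}

Contracting the arcs to points turns $\bar\Sigma\cup\bar\Sigma'$ into an immersed closed connected surface $F$, which Kim calls the \textbf{almost-projection surface}. It carries a checkerboard colored alternating diagram $D$ of $K$. The black and white regions are the pieces of $\Sigma$ and $\Sigma'$ cut along the $n$ arcs. Since $\chi(G)=-n$,
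\[
\chi(F)=\chi(\Sigma)+\chi(\Sigma')+n .
\]
The double curves of $F$ are the intersection loops. They miss $G$, and along each of them a black region crosses a white region.

\begin{definition}[\cite{Kim}]
For a diagram $D$ on a torus $T\subset S^3$, let $r(D,T)$ be the least number of points in which the boundary of a compressing disc for $T$ meets $G$, transversely and away from the vertices.
\end{definition}

\begin{theorem}[Kim]\label{main}
Suppose a knot $K$ has connected spanning surfaces $\Sigma,\Sigma'$ with
\begin{equation}\label{torus}
\chi(\Sigma)+\chi(\Sigma')+\tfrac12\, i(\partial\Sigma,\partial\Sigma')=0 .
\end{equation}
Then $K$ has an alternating diagram $D$ on an embedded torus $T\subset S^3$ with $r(D,T)\ge2$. If either surface is free, $T$ can be taken unknotted.
\end{theorem}

The proof uses the following subsurface of $F$. From each white region that is not a disc, delete everything except a collar of its boundary, thin enough to miss the intersection loops. Call the result $X$. It is connected and carries $D$. A connected surface with boundary other than a disc has $\chi\le0$, so
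\begin{equation}\label{ineq}
\chi(X)\ge\chi(F).
\end{equation}
We call an annulus or M\"obius band \emph{unknotted} if its core is.

\begin{lemma}\label{key}
Suppose $K$ is non-alternating and (\ref{torus}) holds. After an isotopy of $\Sigma$, no white disc region contains an intersection loop. In any such position, $X$ is an embedded torus, annulus or M\"obius band, and it is unknotted if $\Sigma$ is free.
\end{lemma}

\begin{proof}
As long as some white disc region contains an intersection loop, take an innermost one, surger $\Sigma$ along the white disc it bounds, and discard any closed component. This leaves the arcs alone and reduces the number of loops. If the loop bounds a disc in $\Sigma$, the surgery changes $\Sigma$ by an isotopy, since $E(K)$ is irreducible. Otherwise it raises $\chi(\Sigma)$.

At the end, the white sheet of every double curve lies in the deleted part of $F$, so $X$ is embedded. Also $\chi(X)\ge\chi(F)\ge0$. If $\chi(X)>0$, then $X$ is a sphere or a disc, and $K$ is alternating. Hence $\chi(X)=\chi(F)=0$. So every surgery was an isotopy, and $X$ is a torus, an annulus or a M\"obius band.

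Up to homotopy equivalence, $S^3-X$ is $S^3-\bar\Sigma$ cut along the white disc regions. By van Kampen's theorem, the fundamental group of each component is a free factor of $\pi_1(S^3-\bar\Sigma)$. One component is the complement of a knot, namely the core of $X$ or of a solid torus bounded by $X$. If $\Sigma$ is free, this knot has a free group and so is trivial.
\end{proof}

\begin{remark}
We have not used Howie's theorem. The same argument reproves that (\ref{sphere}) makes $K$ alternating, since (\ref{ineq}) then gives $\chi(X)\ge2$.
\end{remark}

\begin{lemma}\label{sum}
Let $K$ have an alternating diagram on an annulus $A\subset S^3$ whose core is a $(2,q)$ torus knot, possibly trivial. If an arc joining the two boundary circles of $A$ crosses $G$ at most once, then $K$ is alternating.
\end{lemma}

\begin{proof}
Cut $A$ along the arc to get a disc. If the arc misses $G$, this disc contains the whole diagram. Otherwise it contains a one-string tangle with alternating closure, and $K$ is the connected sum of that closure and the core of $A$. Both summands are alternating, so $K$ is too.
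\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An essential loop meets a cellular, checkerboard colored diagram in a positive even number of points. So Proposition \ref{alt} settles the case of alternating $K$. Assume that $K$ is non-alternating, label the surfaces so that $\Sigma$ is free if either is, and take $X$ from Lemma \ref{key}.

If $X$ is a torus, let $T=X$. If $X$ is an annulus, let $T=\partial(X\times[0,1])$, with $X=X\times\{0\}$ and the rest of $T$ colored white. In both cases $D$ is checkerboard colored on $T$.

If $X$ is a M\"obius band, thicken it to a solid torus $V$ and let $T=\partial V$. Then $T$ contains an annulus $A$ that double covers $X$ and runs twice around $V$. A one-sided loop in $X$ can be perturbed to cross $X$ an odd number of times, so it has odd linking number with $\partial X$. But $\partial X$ bounds the deleted part of $F$, which misses $G$. Hence every loop in $G$ is two-sided, and we can push $D$ off $X$ onto $A$.

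In every case $K$ has an alternating diagram $D$ on $T$, and $T$ is unknotted if $\Sigma$ is free. Let $c$ bound a compressing disc for $T$. It must meet $G$, since otherwise compressing $T$ would put $D$ on a sphere. Suppose it crosses $G$ exactly once. Then $D$ is not checkerboard colorable on $T$, so we are in the M\"obius band case. The projection of $K$ is a closed curve in $A$ crossing $c$ once, so $c$ has algebraic intersection $\pm1$ with the core of $A$. In particular, some arc of $c\cap A$ joins the two boundary circles of $A$, and $c$ is not a meridian of $V$. The compressing disc therefore lies outside $V$, so $V$ is unknotted and the core of $A$ is a $(2,q)$ torus knot. Lemma \ref{sum} now makes $K$ alternating, a contradiction. Thus $r(D,T)\ge2$.
\end{proof}

The characterization needs some more terminology from \cite{HowieThesis,Kim}. A simple loop in a surface is \emph{essential} if it bounds no disc there. The surfaces $\Sigma,\Sigma'$, placed as above, are \textbf{essentially intersecting} if each intersection loop is essential in both.

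\begin{definition}
A \textbf{bigon} is an embedded disc $\mathcal B\subset E(K)$ that meets $\Sigma$ in an arc $\beta$ and $\Sigma'$ in an arc $\beta'$, where $\partial\mathcal B=\beta\cup\beta'$ and the two arcs share only their endpoints. The arcs are its \textbf{edges} and their endpoints are its \textbf{vertices}. It is \textbf{essential} if no homotopy keeping $\beta$ in $\Sigma$ and $\beta'$ in $\Sigma'$ moves it into an intersection arc or loop.
\end{definition}

\begin{definition}
An essential two-sided simple loop $\gamma\subset\Sigma$ is \textbf{liftable} if it has a push-off disjoint from $\Sigma'$. Here a push-off is a loop that cobounds with $\gamma$ an embedded annulus in $E(K)$ meeting $\Sigma$ only in $\gamma$. A \textbf{minimal representative} of $\gamma$ is an isotopic loop in $\Sigma$ meeting $\Sigma'$ as few times as possible. The loop $\gamma$ is \textbf{incident to a bigon} if each minimal representative meets the boundary of some essential bigon in a single transverse point. The same terms apply with the surfaces exchanged. The pair is \textbf{relatively separable} if either surface contains a liftable loop.
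\end{definition}

\begin{theorem}[Kim]\label{toroidal}
Let $K$ be a non-alternating knot. Then $K$ is toroidally alternating exactly when it has essentially intersecting, connected, free spanning surfaces $\Sigma,\Sigma'$ such that
\begin{enumerate}
\item equation (\ref{torus}) holds, and
\item if the pair is relatively separable, each liftable loop is incident to a bigon.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that $K$ has a cellular alternating diagram on an unknotted torus. At each crossing, color black the corners swept out by turning the overstrand counterclockwise. By alternation, consecutive corners of a region get the same color, and as the regions are discs this is a checkerboard coloring. The checkerboard surfaces $\Sigma,\Sigma'$ are connected and meet only in the crossing arcs. All crossings have the same type, so all points of $\partial\Sigma\cap\partial\Sigma'$ have the same sign, and their number is minimal. Thus $F$ is the given torus and (\ref{torus}) holds. The exterior of either surface consists of two solid tori joined by $1$-handles, one for each region of the other color, so both surfaces are free.

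Let $\gamma$ be a minimal representative of a liftable loop, say in $\Sigma$. An isotopy within $\Sigma$ extends to one supported near $\Sigma$, so $\gamma$ also cobounds an annulus with a push-off missing $\Sigma'$. Make this annulus transverse to $\Sigma'$. As the regions are discs, $\gamma$ meets $\Sigma'$, so the annulus contains arcs of intersection, each with both ends on $\gamma$. An outermost one cuts off a disc $\mathcal B$ that meets $\Sigma$ in an arc $\beta\subset\gamma$. Any circles of $\mathcal B\cap\Sigma'$ lie in white disc regions, and we remove them by innermost disc surgery on $\mathcal B$. Now $\mathcal B$ is a bigon. If it were inessential, $\beta$ would cobound a disc in $\Sigma$ with part of an intersection arc, contradicting the minimality of $\gamma$. Finally, tilt $\beta$ slightly so that its ends lie on opposite sides of $\gamma$. Then $\partial\mathcal B$ crosses $\gamma$ once, which proves the second condition.

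Conversely, suppose $\Sigma$ and $\Sigma'$ are as in the statement. No disc region contains an intersection loop, so Lemma \ref{key} applies without any isotopy, and with either surface in the role of $\Sigma$. We use the second condition only in the following form.
\begin{quote}
$(*)$ If a two-sided simple loop $\gamma$ in a region misses the intersection loops and bounds no disc in that region, then the boundary of some bigon crosses $\gamma$ exactly once.
\end{quote}
Indeed, a disc bounded by $\gamma$ in its spanning surface would miss the intersection arcs, since these run out to the boundary, and so would lie in the region. Hence $\gamma$ is essential. As it misses the other surface, it is liftable and is its own minimal representative.

\medskip
\noindent\textbf{Case 1:} There is an intersection loop. We show that this is impossible.

Let $\ell$ be any intersection loop. It lies in a non-disc white region, so $X$ has boundary. Its black copy is essential in $X$, because a disc that it bounded would either lie in a black region or contain $G$, making $K$ alternating. The white collars join all of $\partial X$ to $G$ without meeting $\ell$, so $X$ is not an annulus. Thus $X$ is an unknotted M\"obius band, and $\ell$ is a core or is parallel to $\partial X$. Either way, removing a thin neighborhood of $\ell$ from $X$ leaves an annulus component $A$ that contains $\partial X$ and $G$. The core of $A$ is parallel to $\partial X$, so it is a $(2,q)$ torus knot.

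Apply $(*)$ to $\gamma=\partial X$. The white edge of the bigon passes from the collar to the deleted part of $F$. So one vertex lies on an intersection arc and the other on an intersection loop, which we take as $\ell$. Follow the white edge from $\partial X$ to the first vertex, and then the black edge to $\ell$. This path meets $G$ only at one crossing, where it passes from a white corner to a black one. Such corners are adjacent, so after a small perturbation the path crosses $G$ once, in an edge. By Lemma \ref{sum}, $K$ is alternating, a contradiction.

\medskip
\noindent\textbf{Case 2:} There is no intersection loop.

Now $F$ is embedded, so it is a torus. Since $G$ lies in no disc of $F$, the boundary circles of a non-disc region are essential in $F$. Such a region is therefore an annulus, and there is at most one because $G$ is connected. Label the surfaces so that all white regions are discs. Then $F=X$, which is unknotted by Lemma \ref{key}. If there is no annular region, we are done.

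Otherwise apply $(*)$ to the core of the annular region. The black edge of the bigon joins the two boundary circles of this region, and the white edge lies in a disc region. Perturbing at the two vertices as in Case 1 gives a loop $c$ on $F$ that crosses $G$ twice and is null-homotopic in the solid torus containing the bigon. Its black and white arcs can be made embedded by homotopies within their regions, so we may take $c$ simple. It is essential, since it crosses the annular region once, so it bounds a meridian disc. By Lemma \ref{move}, $K$ is toroidally alternating.
\end{proof}

\end{document}
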